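# Feedback capacity of the Gaussian multiple-access channel beyond two users and equal powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $J$-user Gaussian multiple-access channel with noiseless feedback and arbitrary powers. For every $J\ge3$ and every power vector, we determine the capacity region exactly on an open cone of rate directions. We give a formula for the sum capacity that is exact whenever the total power is spread over sufficiently many users, and on an explicit range of three-user channels. The formula is always accurate to within $0.1$ bit. The optimal codes are built from algebraic curves in the polydisc.

## 1. Problem and results

The channel is
$$Y_i=X_{1i}+\dots+X_{Ji}+Z_i,$$
where $J\ge2$ and the $Z_i$ are independent standard Gaussians. The messages $W_j$ are independent and uniform. The input $X_{ji}$ is a function of $(W_j,Y^{i-1})$, and $\frac1n\sum_i \mathbb E X_{ji}^2\le P_j$, where $P_j>0$.

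Let $\mathcal C(\mathbf P)$ be the capacity region and $C_{\rm sum}$ the sum capacity. Rates are in nats. We write $\mathbf R=(R_1,\dots,R_J)$, $R=\sum_jR_j$ and $P=\sum_jP_j$.

### Previous results

Ozarow [1] found $\mathcal C(\mathbf P)$ for two users in 1984. For $J\ge3$ and **equal powers**, Kramer [2] constructed a code that attains the sum capacity at high power. Ardestanizadeh, Wigger, Kim and Javidi [3] proved it sum-rate optimal among linear codes at every power. Sula, Gastpar and Kramer [4] proved it sum-rate optimal among all codes.

For unequal powers, the best outer bounds come from dependence balance [4, 5, 6, 7], and Kramer's code falls short of them [4, Example 1]. Kramer [8] showed that feedback increases the sum capacity by a factor of at most about $1.54$. To my knowledge, no sum-capacity formula was known on any open set of power vectors with $J\ge3$, and no additive approximation uniform in $J$ was known.

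### New results

For positive rates, put
$$a_j=\sqrt{P_j/(e^{2R_j}-1)}.$$
Thus user $j$ spends $a_j^2$ times the power it would need if it were alone. Let $\Sigma$ be the hypersurface of positive rate vectors giving equality in
$$2\sinh R\le\sum_{j}\sqrt{P_j\,(1-e^{-2R_j})}.\tag{1}$$
Equivalently, $\Sigma$ is defined by
$$\sinh R=\sum_j a_j\sinh R_j.\tag{2}$$

**Theorem 1 (capacity region).** Let $J\ge2$ and $\mathbf P$ be arbitrary.

(a) Every $\mathbf R\in\mathcal C(\mathbf P)$ satisfies (1).

(b) There is a unique $a>0$ for which the rates $R_j^\circ=\frac12\log(1+P_j/a^2)$ lie on $\Sigma$. The point $\mathbf R^\circ$ is achievable.

(c) If $J\ge3$, then on an open cone containing $\mathbf R^\circ$ the capacity region is exactly the set defined by (1).

(d) If $J=3$, a point of $\Sigma$ is achievable whenever, for all $\{j,k,l\}=\{1,2,3\}$,
$$a_j(1+e^{-R_j})<1+e^{-R}+a_k(1-e^{-R_k})+a_l(1-e^{-R_l}).\tag{3}$$

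Proposition 7 gives an explicit achievability condition for general $J$.

For the sum rate, define $\tau>0$ and $\mathbf R^*$ by
$$P_j=\tau^2e^{2R_j^*}(e^{2R_j^*}-1),\qquad \tau\sum_j(e^{2R_j^*}-1)=2\sinh\sum_jR_j^*.\tag{4}$$
This reduces to one scalar equation for $\tau$, which has a unique solution. Put $\overline C=\sum_jR_j^*$ and $\underline C=\sum_jR_j^\circ$.

**Theorem 2 (sum capacity).** For every $J\ge2$ and every $\mathbf P$,
$$\underline C\le C_{\rm sum}\le\overline C,\qquad \overline C-\underline C\le\tfrac1{15}\text{ nat}<0.1\text{ bit}.$$
Moreover, $C_{\rm sum}=\overline C$ in each of the following cases.

(a) $P\ge P_0$ and $P^2/\sum_jP_j^2\ge K\log^3(1+P)$. Here $P_0>0$ is arbitrary and $K$ depends only on $P_0$.

(b) $J=3$ and $\tau(3+e^{R_j^*}-e^{R_k^*}-e^{R_l^*})<1+e^{-\overline C}$ for all $\{j,k,l\}=\{1,2,3\}$.

(c) $J\ge3$ and $\mathbf P$ lies in a suitable open neighbourhood of the equal-power ray.

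By (a), if the powers are chosen arbitrarily from a fixed interval $[p,p']\subset(0,\infty)$, then $C_{\rm sum}=\overline C$ for all $J\ge J_0(p,p')$. Condition (b) holds at high power, with fixed power ratios, whenever the numbers $P_j^{1/4}$ satisfy the strict triangle inequalities. Part (c) contains the main theorem of [4].

For example, $\mathbf P=(17/18)^2(12,72,72)$ gives $\tau=17/18$ and $(e^{R_j^*})=(2,3,3)$. Condition (b) holds, so $C_{\rm sum}=\log18$.

**Theorem 3 (total power).** For each $R_0>0$ there is $\varepsilon>0$ with the following property. If $\mathbf R$ is positive, $R\ge R_0$ and $R\sum_jR_j^2\le\varepsilon$, then the least total power at which $\mathbf R$ is achievable equals
$$\frac{4\sinh^2R}{\sum_j(1-e^{-2R_j})}.$$

For fixed $R$, the mean of $\sum_jR_j^2$ over the simplex is $2R^2/(J+1)$. Theorem 3 therefore covers all but an $O(1/J)$ fraction of the rate vectors with that sum.

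These theorems do not determine the whole capacity region. Outside the exact cases they give the sum capacity only to within $0.1$ bit.

### Method and credit

Inequality (1) is a bound of dependence-balance type [5, 6, 4]. We prove it by transport to a Gaussian, a device used for entropy inequalities in [9].

The main contribution is achievability. We show that a point of $\Sigma$ is achievable if there are Blaschke products with $B_j(0)=e^{-R_j}$ and
$$B_1B_2\cdots B_J=a_0+a_1B_1+\dots+a_JB_J.\tag{5}$$
We solve (5) by uniformizing distinguished varieties, in the sense of Agler and McCarthy [10]. The link between Schalkwijk–Kailath coding [11] and all-pass filters appears in [12, 13]. The curve in Section 5.1 comes from the flat geodesics of the symmetrized polydisc [14, 15].

## 2. The converse

**Lemma 4.** Let $X_1,\dots,X_J$ take finitely many values, with any joint law. Let $Y=X+Z$, where $X=\sum_jX_j$ and $Z$ is an independent standard Gaussian. Then
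$$2\sinh I(X;Y)\le\sum_j\sqrt{\operatorname{Var}(X_j)\,(1-e^{-2I(X_j;Y)})}.$$

*Proof.* Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function. Put
$$\psi(y)=\Phi^{-1}\big(\mathbb E\,\Phi(y-X)\big).$$
This is an increasing diffeomorphism, $\psi(y)-y$ is bounded, and $G=\psi(Y)$ is standard Gaussian. The density of $Y$ is $\varphi(\psi)\psi'$. Hence
$$I(X;Y)=\mathbb E[-\log\psi'(Y)].$$
The function $\varphi\circ\Phi^{-1}$ is concave, so $\mathbb E\,\varphi(y-X)\le\varphi(\psi(y))$. Thus $\psi'\le1$.

Gaussian integration by parts, in $Z$ and in $G$ respectively, gives
$$\mathbb E[ZG]=\mathbb E\,\psi'(Y),\qquad \mathbb E[YG]=\mathbb E[G\,\psi^{-1}(G)]=\mathbb E[1/\psi'(Y)].$$
Since $\sinh$ is convex on $[0,\infty)$,
$$\sum_j\operatorname{Cov}(X_j,G)=\mathbb E\big[2\sinh(-\log\psi'(Y))\big]\ge2\sinh I(X;Y).$$
Let $c_j$ be the correlation coefficient of $X_j$ and $G$, taken as $0$ if $X_j$ is constant. The maximum-entropy bound gives
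$$I(X_j;Y)=h(G)-h(G\mid X_j)\ge-\tfrac12\log(1-c_j^2).$$
Substituting this bound on $c_j$ proves the lemma. ∎

*Proof of Theorem 1(a).* Given $Y^{i-1}$, the inputs at time $i$ take finitely many values and are independent of $Z_i$. Apply Lemma 4 conditionally, and average over $Y^{i-1}$ and $i$. The Jensen and Cauchy–Schwarz inequalities give
$$2\sinh I\le\sum_j\sqrt{P_j(1-e^{-2I_j})},$$
where
$$I=\tfrac1nI(W_1,\dots,W_J;Y^n),\qquad I_j=\tfrac1n\sum_iI(X_{ji};Y_i\mid Y^{i-1}).$$
We have $I_j\le\frac1nI(W_j;Y^n)\le R_j+o(1)$. Fano's inequality gives $I\ge R-o(1)$. This proves (1). ∎

## 3. Codes from Blaschke products

Let $\mathbb D$ be the open unit disc, $\mathbb T$ the unit circle and $H^2$ the Hardy space. For a Blaschke product $B$, let $K_B=H^2\ominus BH^2$. We use standard facts about these objects [16]. From now on, $\rho_j=e^{-R_j}$, $\rho=e^{-R}$ and $\boldsymbol\rho=(\rho_1,\dots,\rho_J)$.

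**Proposition 5.** Let $B_1,\dots,B_J$ be Blaschke products, no two with a common zero, and let $B_j(0)=\rho_j$. Put $B=\prod_jB_j$. Suppose that $f_j\in K_{B_j}$ satisfy
$$\sum_jf_j=1/\rho-B,\qquad \|f_j\|^2\le P_j.\tag{6}$$
Then $\mathbf R\in\mathcal C(\mathbf P)$.

*Proof.* **Reduction to finite products.** Normalize every Blaschke factor to be positive at $0$. Let $B_j'$ be a finite partial product of $B_j$, and write $B=B'Q$ with $B'=\prod_jB_j'$. Let $f_j'$ be the orthogonal projection of $\overline Qf_j$ from $L^2(\mathbb T)$ onto $H^2$.

Then $\|f_j'\|\le\|f_j\|$. Also $f_j'\in K_{B_j'}$, because $B_j$ divides $QB_j'$. Finally,
$$\sum_jf_j'=Q(0)/\rho-B'=1/B'(0)-B'.$$
So the partial products satisfy the same hypotheses, with rates tending to $\mathbf R$. Since $\mathcal C(\mathbf P)$ is closed, we may assume that all the products are finite.

**Encoding.** Pair real channel uses to form a complex channel, normalized so that $\mathbb E|Z_i|^2=1$ and the power constraints are still $P_j$. As the $B_j$ are coprime, $K_B$ is the algebraic direct sum of the spaces $K_{B_j}$. There are also two orthogonal decompositions
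$$K_{zB}=K_B\oplus\mathbb CB=\mathbb C\oplus zK_B.$$

The state at time $i$ is a linear functional $\xi_i$ on $K_B$. User $j$ knows its restriction to $K_{B_j}$ and sends $\xi_i(f_j)$. Extend $\xi_i$ to $K_{zB}$ by setting $\xi_i(B)=Z_i$, and define
$$\xi_{i+1}(f)=\xi_i(zf),\qquad f\in K_B.$$
By (6), $Y_i=\xi_i(1)/\rho$. With the backward shift $Lf=(f-f(0))/z$, we get
$$\xi_i(f)=\rho f(0)Y_i+\xi_{i+1}(Lf).\tag{7}$$
The operator $L$ preserves $K_{B_j}$. Its eigenvalues there are the conjugates of the zeros of $B_j$, with multiplicity, so it is invertible there. Hence (7) lets each user update its own part of the state from the feedback.

Choose a Jordan basis for $L$ in each $K_{B_j}$, and fix a small $\delta>0$. For each basis vector $f$ with eigenvalue $\zeta$, user $j$ encodes part of its message by choosing $\xi_0(f)$ from a square grid of $\lfloor|\zeta|^{-n}e^{-n\delta}\rfloor^2$ points. All grids fill one fixed square centred at $0$. Take this square small enough that $|\xi_0(f)|\le\|f\|$ for every $f\in K_B$.

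**Power.** We claim that $\mathbb E|\xi_i(f)|^2\le\|f\|^2$ for all $i$ and all $f\in K_B$. Write $zf=g+cB$ with $g\in K_B$. Since $Z_i$ is independent of $\xi_i|_{K_B}$, induction gives
$$\mathbb E|\xi_{i+1}(f)|^2=\mathbb E|\xi_i(g)|^2+|c|^2\le\|g\|^2+|c|^2=\|f\|^2.$$
In particular, the power constraints hold.

**Decoding.** By iterating (7), the receiver learns $\xi_0(f)$ up to the error $\xi_n(L^nf)$. For a basis vector with eigenvalue $\zeta$, the mean-square error is at most $\|L^nf\|^2\le n^{O(1)}|\zeta|^{2n}$. The grid spacing is of order $|\zeta|^ne^{n\delta}$. By Chebyshev's inequality, the error probability tends to zero.

The code occupies $2n$ real channel uses. As $n\to\infty$ and then $\delta\to0$, the rate of user $j$ tends to $\sum_\zeta\log(1/|\zeta|)=R_j$. ∎

## 4. Blaschke products from algebraic curves

Fix $\mathbf R\in\Sigma$. For $b\in\mathbb C^J$, write $\lambda=\prod_jb_j$ and $\hat b_j=\prod_{k\ne j}b_k$. Put $a_0=\rho-\sum_ja_j\rho_j$ and
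$$F(b)=a_0+\sum_ja_jb_j-\lambda,\qquad \widetilde F(b)=a_0\lambda+\sum_ja_j\hat b_j-1.$$
By the choice of $a_0$ and by (2),
$$F(\rho_1,\dots,\rho_J)=F(1/\rho_1,\dots,1/\rho_J)=0.\tag{8}$$
So $\boldsymbol\rho$ lies on the variety $\mathcal V=\{F=\widetilde F=0\}$.

**Proposition 6.** Let $\mathcal Z\subset\mathbb C^J$ be the common zero set of $J-1$ polynomials. Suppose that $\boldsymbol\rho\in\mathcal Z$, that $F=0$ on $\mathcal Z$, and that
$$\mathcal Z\cap\partial(\mathbb D^J)\subset\mathbb T^J.\tag{9}$$
Then $\mathbf R\in\mathcal C(\mathbf P)$.

*Proof.* Every component of $\mathcal Z$ has dimension at least one. So $\mathcal Z$ contains an irreducible algebraic curve $\mathcal X$ through $\boldsymbol\rho$. Let $\nu$ be its normalization map, which is proper and has finite fibres. Let $\Omega$ be a component of $\nu^{-1}(\mathbb D^J)$ containing a preimage of $\boldsymbol\rho$.

The Riemann surface $\Omega$ carries a nonconstant bounded holomorphic function. It therefore has a universal covering $\pi:\mathbb D\to\Omega$. Choose $\pi$ so that
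$$\mathbf B=(B_1,\dots,B_J)=\nu\circ\pi$$
maps $0$ to $\boldsymbol\rho$.

*No radial limit of $\mathbf B$ lies in $\mathbb D^J$.* Suppose $\mathbf B\to b\in\mathbb D^J$ along a radius. By properness, $\pi$ converges along that radius to a point of the finite set $\nu^{-1}(b)$, and this point lies in $\Omega$. Lifting through an evenly covered neighbourhood shows that the radius converges inside $\mathbb D$, which is false.

By (9) and Fatou's theorem, each $B_j$ is therefore inner.

*Each $B_j$ is a Blaschke product.* Otherwise it has a singular factor, and so tends to $0$ along some radius [16, Chapter II]. The cluster set of $\mathbf B$ along that radius is connected and lies in $\mathcal X\cap\{b_j=0\}\cap\overline{\mathbb D}{}^J$. This set is finite, because $\mathcal X$ is irreducible and $\rho_j\ne0$. By (9), it lies in $\mathbb D^J$. So $\mathbf B$ has a radial limit in $\mathbb D^J$, a contradiction.

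The identity $F(\mathbf B)=0$ is (5). Conjugate it on $\mathbb T$ and multiply by $B=\prod_jB_j$. This gives $\widetilde F(\mathbf B)=0$ on $\mathbb T$, and hence on $\mathbb D$. So no two $B_j$ share a zero.

Finally, put
$$f_j=(a_j/\rho_j)(1-\rho_jB_j).$$
Then $f_j\in K_{B_j}$ and $\|f_j\|^2=a_j^2(\rho_j^{-2}-1)=P_j$. By (5) and (8), $\sum_jf_j=1/\rho-B$. Proposition 5 applies. ∎

## 5. Constructing the curves

Call a polynomial *stable* if all its zeros lie in $\mathbb D$. For $\chi$ monic of degree $d$, put $\chi^*(t)=t^d\,\overline{\chi(1/\bar t)}$. If $|\chi(0)|<1$, define
$$S\chi=\frac{\chi-\chi(0)\chi^*}{(1-|\chi(0)|^2)\,t}.$$
This is the unique monic polynomial of degree $d-1$ satisfying
$$\chi=t\,S\chi+\chi(0)(S\chi)^*.$$
The classical Schur–Cohn test says that $\chi$ is stable if and only if $S\chi$ is stable. For stable $\chi$, we also have $|\chi^*|\le|\chi|$ on $|t|\ge1$.

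Put $\chi_b(t)=\prod_j(t+b_j)$, $N=S\chi_{\boldsymbol\rho}$ and $M=SN$. Both $N$ and $M$ are real and stable. Let $u=N(0)$ and $v=M(0)$. The coefficient of $t^{J-1-k}$ in $N$ is
$$c_k=\frac1{\sinh R}\sum_{|A|=k}\sinh\Big(R-\sum_{j\in A}R_j\Big).$$
We have $u=c_{J-1}$ and $v=(c_{J-2}-uc_1)/(1-u^2)$. The addition formulas give
$$u=\frac{\sum_j\sinh R_j}{\sinh R},\qquad v=\frac1{1-u^2}\left(u^2\cosh R-\frac{\sum_j\sinh2R_j}{2\sinh R}\right).\tag{10}$$
By stability, $0<u<1$, and $|v|<1$ when $J\ge3$.

### 5.1 Equal $a_j$: proof of Theorem 1(b)

By (2), the equation for $a$ is $a=1/u$, with $u$ evaluated at $R_j=\frac12\log(1+P_j/a^2)$. The function $1/u$ is nondecreasing in each $R_j$, because
$$\tanh R\cosh R_j-\sinh R_j=\frac{\sinh(R-R_j)}{\cosh R}\le R-R_j\le\sum_{k\ne j}\sinh R_k.$$
So $1/u$ is nonincreasing in $a$. It exceeds $1$ and tends to $1$ as $a\to\infty$. Hence there is exactly one solution.

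For the resulting rates, take
$$\mathcal Z=\{b:\chi_b=tN+\lambda N^*\}.$$
The leading and constant coefficients agree automatically, so this is a system of $J-1$ equations. It holds at $\boldsymbol\rho$. Comparing coefficients of $t^{J-1}$ gives
$$\sum_j(b_j-\rho_j)=u(\lambda-\rho),$$
which is $F=0$.

If $b\in\mathcal Z\cap\overline{\mathbb D}{}^J$ and $b\notin\mathbb T^J$, then $|\lambda|<1$ and $S\chi_b=N$. So $\chi_b$ is stable, and $b\in\mathbb D^J$. This proves (9), and Proposition 6 applies. ∎

### 5.2 Unequal $a_j$

**Proposition 7.** Let $J\ge3$ and $\mathbf R\in\Sigma$. Choose any $\alpha>0$, and put $\eta_j=a_j/\alpha-1$ and $\eta=\max_j|\eta_j|$. If
$$4\eta+2\cosh(R/2)\Big(\sum_j\frac{\eta_j^2\rho_j}{a_j}\Big)^{1/2}<(1-u)(1-|v|),\tag{11}$$
then $\mathbf R\in\mathcal C(\mathbf P)$.

*Proof.* Let $\mathcal W$ be the set of $b$ such that
$$\chi_b=t(t+x)M+(yt+\lambda)M^*\quad\text{for some }x,y\in\mathbb C.$$
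Since $|v|<1$, the coefficients of $t^{J-1}$, $t$ and $1$ show that $tM$, $tM^*$ and $M^*$ are linearly independent. So $\mathcal W$ is defined by $J-3$ polynomial equations. Since $N=tM+uM^*$, it contains $\boldsymbol\rho$.

Take $\mathcal Z=\mathcal V\cap\mathcal W$. Only (9) remains to be proved. Let $b\in\mathcal Z\cap\overline{\mathbb D}{}^J$ with $|\lambda|<1$. We must show that $\chi_b$ is stable.

Direct calculation gives
$$S\chi_b=(t+\beta_1)M+\beta_2M^*,\qquad \beta_1=\frac{x-\lambda\bar y}{1-|\lambda|^2},\quad \beta_2=\frac{y-\lambda\bar x}{1-|\lambda|^2}.$$
It suffices to prove that $|\beta_1|+|\beta_2|<1$. In that case the first term strictly dominates the second on $|t|\ge1$, so $S\chi_b$ is stable. At $\boldsymbol\rho$, we have $(\beta_1,\beta_2)=(0,u)$.

Let $U$ be the constant coefficient of $S\chi_b$, and let $V$ be its coefficient of $t^{J-2}$. Write $\Delta$ for the change from $\boldsymbol\rho$ to $b$. Then
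$$\Delta U=v\beta_1+(\beta_2-u),\qquad \Delta V=\beta_1+v(\beta_2-u),$$
and therefore
$$(1-|v|)\big(|\beta_1|+|\beta_2-u|\big)\le|\Delta U|+|\Delta V|.\tag{12}$$

The definition of $S$ also gives
$$U=\sum_j\omega_j,\qquad V=\sum_jb_j-\lambda\overline U,\qquad\text{where }\ \omega_j=\frac{\hat b_j(1-|b_j|^2)}{1-|\lambda|^2}.$$
If $|b_j|=e^{-x_j}$, then $|\omega_j|=\sinh x_j/\sinh\sum_kx_k$. So $\sum_j|\omega_j|\le1$. By continuity, this also holds when some $b_j=0$.

The equation $\widetilde F-\lambda\overline F=0$ says that $\sum_ja_j\omega_j=1$. Together with $F=0$, this yields
$$U=\frac1\alpha-\sum_j\eta_j\omega_j,\qquad V=-\frac{a_0}\alpha-\sum_j\eta_jb_j+\lambda\sum_j\eta_j\bar\omega_j.$$
The same formulas hold at $\boldsymbol\rho$. Hence
$$|\Delta U|+|\Delta V|\le4\eta+\Big|\sum_j\eta_j(b_j-\rho_j)\Big|.\tag{13}$$

Next, $|b_j-\rho_j|^2\le1-\rho_j^2-2\rho_j\operatorname{Re}(b_j-\rho_j)$. Using (2) and $F=0$, we get
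$$\sum_j\frac{a_j}{\rho_j}|b_j-\rho_j|^2\le2\sinh R-2\operatorname{Re}(\lambda-\rho)\le4\cosh^2(R/2).$$
By Cauchy–Schwarz, the right side of (13) is at most the left side of (11). Now (12) gives $|\beta_1|+|\beta_2-u|<1-u$, as required. ∎

*Proof of Theorem 1(c).* Along a positive ray, the right side of (1) minus the left side is strictly concave. It vanishes at the origin with infinite slope and tends to $-\infty$. So each ray meets $\Sigma$ exactly once, at a point that depends continuously on the ray.

At $\mathbf R^\circ$, with $\alpha=a$, the left side of (11) is zero. Thus (11) holds at the point of $\Sigma$ on every nearby ray. That point and all smaller points on the ray are achievable. Larger points violate (1). ∎

### 5.3 Three users: proof of Theorem 1(d)

Take $\mathcal Z=\mathcal V$. For $A\subset\{1,2,3\}$, let $F_A$ be the value of $F$ at the point with $b_j=-1$ for $j\in A$ and $b_j=1$ otherwise. Condition (3) says that $F_A>0$ whenever $|A|=1$.

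**Signs of the other $F_A$.** Since $F$ is affine in each variable, interpolation turns (8) into the two equations
$$\sum_AF_A\prod_{j\in A}\big(\pm\tanh(R_j/2)\big)=0.$$
So the sums over odd $|A|$ and over even $|A|$ vanish separately. The odd sum gives $F_{\{1,2,3\}}<0$.

Averaging the equations in (8) and using (2) gives
$$a_0=\sum_ja_j\sinh R_j\,(\coth R-\coth R_j)<0.$$
Since $F_A+F_{A^c}=2a_0$, we get $F_A<0$ for $|A|=2$. The even sum then gives $F_\emptyset>0$.

**Elimination.** For $b_3\ne0$, put $g=a_0+a_3b_3$ and $g'=a_0+a_3/b_3$. Then
$$F=(a_1-b_2b_3)b_1+(g+a_2b_2),\qquad \widetilde F=b_3(g'b_2+a_2)b_1+(a_1b_2b_3-1).$$
Eliminating $b_1$ shows that on $\mathcal V$,
$$hb_2^2+mb_2+h'=0,\tag{14}$$
where
$$h=a_1b_3+a_2g',\qquad h'=a_1/b_3+a_2g,\qquad m=gg'+a_2^2-a_1^2-1.$$

The quantity $D=4hh'-m^2$ is a real polynomial of degree at most two in $(b_3+1/b_3)/2$. Factoring at $b_3=\pm1$ and using the signs found above gives
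$$D(\pm1)=-\prod_{\epsilon_1,\epsilon_2\in\{1,-1\}}F(\epsilon_1,\epsilon_2,\pm1)>0.$$
At $b_3=\rho_3$, equation (14) has real coefficients and the real solution $\rho_2$. So $D(\cosh R_3)\le0$.

It follows that $D>0$ on $[-1,1]$. This is immediate if $D$ is concave. If $D$ is convex, then $D(1)>D(\cosh R_3)$ forces it to decrease on $(-\infty,1]$.

Now let $b\in\mathcal V$ have $|b_3|=1$. Then $h'=\bar h$, $m$ is real, and $m^2<4|h|^2$. Both roots of (14) are therefore unimodular, so $|b_2|=1$. By symmetry, if any coordinate of a point of $\mathcal V$ is unimodular, then all are. This proves (9), and Proposition 6 applies. ∎

## 6. Many users

**Corollary 8.** For each $R_0>0$ there is $\varepsilon>0$ such that a point $\mathbf R\in\Sigma$ is achievable whenever
$$R\ge R_0,\qquad R\sum_jR_j^2\le\varepsilon,\qquad |\log(a_j/\alpha)|\le R_j\ \text{ for some }\alpha>0\text{ and all }j.$$

*Proof.* Put $\delta=(\sum_jR_j^2)^{1/2}\le\sqrt{\varepsilon/R_0}$. For small $\varepsilon$, we have $J\ge R^2/\delta^2\ge3$.

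The last hypothesis gives $|\eta_j|\le e^\delta R_j$ and $\rho_j/a_j\le1/\alpha$. By (2), $1/\alpha\le e^{2\delta}R/\sinh R$. The left side of (11) is therefore at most
$$4\delta e^\delta+e^{2\delta}\sqrt{2\varepsilon\coth(R_0/2)},$$
which tends to zero with $\varepsilon$.

Both $\sum_j\sinh R_j$ and $\frac12\sum_j\sinh2R_j$ equal $R(1+O(\delta^2))$. By (10), $u$ and $v$ converge as $\delta\to0$, uniformly for $R\ge R_0$, to
$$u_0=\frac R{\sinh R},\qquad v_0=\frac{R(R\cosh R-\sinh R)}{\sinh^2R-R^2}.$$
Both limits are positive and continuous, and both tend to zero as $R\to\infty$. Clearly $u_0<1$. With $x=R/2$, the inequality $v_0<1$ is equivalent to
$$(\sinh x/x)^2+\tanh x/x>2.$$
This follows from the AM–GM inequality and Lazarević's classical inequality $(\sinh x/x)^3>\cosh x$.

So the right side of (11) stays bounded away from zero, and (11) holds for small $\varepsilon$. ∎

*Proof of Theorem 3.* By (1) and Cauchy–Schwarz,
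$$4\sinh^2R\le P\sum_j(1-e^{-2R_j}).$$
Choose $P_j$ proportional to $1-e^{-2R_j}$, scaled to give equality. Then $\mathbf R\in\Sigma$ and $a_j$ is proportional to $e^{-R_j}$. Corollary 8 applies. ∎

## 7. Proof of Theorem 2

### The two bounds

For fixed $R$, the right side of (1) is strictly concave in $\mathbf R$. It is maximized where all its partial derivatives equal a common value $\tau$. This is the first equation in (4), and the maximum equals $\tau\sum_j(e^{2R_j}-1)$.

As a function of $R$, this maximum is concave and bounded, and it vanishes at $0$ with infinite slope. It therefore crosses $2\sinh R$ at exactly one positive value. So (4) has a unique solution, which depends continuously on $\mathbf P$, and $\overline C$ is the largest sum rate allowed by (1).

Theorem 1(a) and (b) now give $\underline C\le C_{\rm sum}\le\overline C$.

### The exact cases

At $\mathbf R^*$, we have $a_j=\tau e^{R_j^*}$. Condition (b) is then exactly (3). For equal powers the $a_j$ are equal, so (c) follows from Proposition 7 and continuity.

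For (a), we apply Corollary 8 with $\alpha=\tau$. Coding without feedback gives
$$\overline C\ge R_0:=\tfrac12\log(1+P_0).$$
By (1) and Cauchy–Schwarz, $4\sinh^2\overline C\le2\overline CP$. So $P\ge2\sinh\overline C$, and hence $\overline C\le\log(1+P)$.

Order the users by increasing power, and put $p_j=P_j/P$ and $r_j=R_j^*/\overline C$. By (4), both $p_j+r_j$ and $p_j/r_j$ are nondecreasing. The differences $p_j-r_j$ therefore sum to zero and change sign at most once, from negative to positive. It follows that
$$\sum_j(p_j^2-r_j^2)=\sum_j(p_j-r_j)(p_j+r_j)\ge0.$$
Consequently,
$$\overline C\sum_j(R_j^*)^2\le\log^3(1+P)\,\frac{\sum_jP_j^2}{P^2}\le\frac1K.$$
Take $K=1/\varepsilon$.

### The universal gap

Put $\theta=11/15$ and $\gamma=1/20$. We first prove that for all $x,y\ge0$,
$$\sqrt{(e^{2y}-1)(1-e^{-2x})}\le\theta(x-y)+2(1+\gamma)\sinh y.\tag{15}$$
The left side equals $\sqrt{ss'}$, where $s=2\sinh y$ and $s'=s+e^{-y}(1-e^{-2(x-y)})$.

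*Case $x\ge y$.* Here $s'\le s+2(x-y)$, so
$$\sqrt{ss'}\le\tfrac12(s/\theta+\theta s')\le\tfrac12(\theta+1/\theta)s+\theta(x-y).$$
Since $\frac12(\theta+1/\theta)=173/165<1+\gamma$, (15) follows.

*Case $x<y$.* Put $d=y-x$ and $w=(e^{2d}-1)/2\ge d$. Then $\sqrt{ss'}\le(s+s')/2=s-we^{-y}$. It suffices to show that
$$\theta d\le\gamma e^y+(w-\gamma)e^{-y}.$$
If $w\le2\gamma$, the right side is nondecreasing in $y\ge0$, so it is at least $w\ge d$.

If $w\ge2\gamma$, the right side is at least $2\sqrt{\gamma(w-\gamma)}$. The function $4\gamma(w-\gamma)-\theta^2d^2$ is positive when $w=2\gamma$. Its derivative in $d$ is
$$4\gamma e^{2d}-2\theta^2d\ge(8e\gamma-2\theta^2)d\ge0.$$
This completes the proof of (15).

Apply (15) with $x=R_j^*$ and $y=R_j^\circ$, multiply by $a$, and sum over $j$. Both rate vectors lie on $\Sigma$, so
$$2\sinh\overline C\le a\theta(\overline C-\underline C)+2(1+\gamma)\sinh\underline C.$$
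By (2), $a\le\sinh\underline C/\underline C$. By convexity, $\sinh\overline C\ge\sinh\underline C+(\overline C-\underline C)\cosh\underline C$. Therefore
$$(\overline C-\underline C)\Big(\coth\underline C-\frac\theta{2\underline C}\Big)\le\gamma.$$

The second factor exceeds $3/4$. For $\underline C\ge3/2$, it is at least $1-\theta/3=34/45$. For $\underline C\le3/2$, the bound $\coth x\ge1/x+x/3-x^3/45\ge1/x+x/4$ shows that it is at least $\sqrt{19/30}$.

Hence $\overline C-\underline C\le\frac43\gamma=\frac1{15}$. ∎
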